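\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\begin{document}

\title[Equichordal pairs of convex bodies]
{A short proof that smooth equichordal pairs of convex bodies are concentric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{convex bodies, equichordal property, Dupin indicatrix}

\begin{abstract}
Let $d\ge 3$, and let $L$ be a strictly convex body in the interior of a convex body $K\subset{\mathbb R}^d$. A chord of $K$ tangent to $L$ is cut in two by the point of contact. Ryabogin proved that if the $(d+1)$-st powers of the two lengths have a constant sum, both bodies are of class $C^2$, and $L$ is a body of revolution, then $K$ and $L$ are concentric Euclidean balls. We give a short elementary proof. It does not use rotational symmetry, it works for every real exponent, and it needs only one derivative of the boundary of $K$.
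\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $K$ and $L$ are convex bodies in ${\mathbb R}^d$, $L\subset\textrm{int}\,K$, and $L$ is strictly convex, that is, there are no segments in $\partial L$. Thus a line supporting $L$ touches it at a single point $p$ and crosses $\partial K$ at two points $\zeta_+$ and $\zeta_-$. Let $i\in{\mathbb R}$. Following Ryabogin \cite{R}, we say that the pair $K$, $L$ has the \emph{$i$-equichordal property} if, for some $\sigma>0$ and all such lines,
\begin{equation}\label{def}
|\zeta_+-p|^i+|\zeta_--p|^i=2\sigma^i .
\end{equation}
For $i=0$ the condition is understood as $|\zeta_+-p|\,|\zeta_--p|=\sigma^2$.

\begin{problem}[\cite{R}]\label{prob}
Must a pair with the $i$-equichordal property consist of two concentric Euclidean balls?
\end{problem}

For $d=2$ and $i=1$ there are counterexamples, which come from Ulam's problem on floating bodies; see \cite{W} and the discussion in \cite{R}. For $d\ge3$ the answer is known to be positive when $L$ is a ball (see Barker and Larman \cite{BaL}, and \cite{GJJM} for $i=0,-1$), and when all tangent chords are bisected by their points of contact (Olovjanishnikov \cite{O}). The case $i=1$, $d\ge 3$, was settled for strictly convex $K$, with no smoothness assumptions, by Jer\'onimo-Castro, Jimenez-Lopez and Morales-Amaya \cite[Theorem 7]{JJM}; see also \cite[Theorem 1]{AAJM}. These two papers compare the lengths of parallel chords by convexity, a method that is particular to $i=1$.

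The main result of \cite{R} is a positive answer for $d\ge3$ and $i=d+1$, provided $K$ and $L$ are of class $C^2$ and $L$ is a body of revolution. It is a special case of the theorem proved here.

\begin{theorem}\label{main}
Let $d\ge3$ and $i\in{\mathbb R}$. Suppose that $K$ is of class $C^1$, that $L$ is of class $C^2$, and that the pair has the $i$-equichordal property. Then $K$ and $L$ are concentric Euclidean balls.
\end{theorem}

The proof in \cite{R} passes to three-dimensional sections, transfers the rotational symmetry from $L$ to $K$ by an iterative sweeping procedure, analyzes a second order differential equation for the profile of $K$, and ends with another sweeping procedure. We replace these steps by one observation. For $i=d+1$ it reads as follows: if $p+au$ and $p-bu$ are the ends of a tangent chord, then $a^d-b^d$ does not change as $u$ runs over the Dupin indicatrix of $\partial L$ at $p$. Since $a^d-b^d$ is odd in $u$, it is zero. The same computation then shows that the indicatrix is a sphere.

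The plan of proving first that the tangent sections of $K$ are centered at the points of contact is that of \cite{JJM} and \cite{AAJM}. For $i=1$, Lemma \ref{bisect} below is a differential counterpart of the argument in \cite{AAJM}, which rests on Hammer's theorem on concurrent affine diameters. Lemmas \ref{grad}, \ref{shadow} and \ref{const} are standard facts, and we include their proofs. None of the results quoted above is used.

{\bf Notation and basic definitions.}
A convex body is a compact convex set with interior points. It is of class $C^m$ if its boundary is locally the graph of a $C^m$ function. We write $x\cdot y$ for the inner product and $|x|$ for the Euclidean norm.

For $p\in\partial L$ let $n(p)$ be the outer unit normal, and let $T_p=n(p)^\perp$. The map $n$ is of class $C^1$. Its differential $S_p:T_p\to T_p$, the shape operator, is symmetric and depends continuously on $p$. The point $p$ is \emph{elliptic} if $S_p$ is positive definite. Elliptic points form an open subset of $\partial L$, which we denote by $E$. The \emph{Dupin indicatrix} at $p\in E$ is
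$$
D_p=\{u\in T_p:\ S_pu\cdot u=1\}.
$$
It is the boundary of an origin-symmetric ellipsoid in $T_p$. Since $\dim T_p=d-1\ge2$, it is connected.

\section{Auxiliary statements, chords through an elliptic point}

From now on $K$ and $L$ are as in Theorem \ref{main}. For $x\in\textrm{int}\,K$ and $u\in{\mathbb R}^d\setminus\{0\}$ define positive numbers $a=a(x,u)$ and $b=b(x,u)$ by
$$
x+au\in\partial K,\qquad x-bu\in\partial K,
$$
so that $b(x,u)=a(x,-u)$. We do not normalize $u$, and the two parts of the chord have lengths $a|u|$ and $b|u|$. Condition (\ref{def}) becomes
\begin{equation}\label{equi}
a(x,u)^i+b(x,u)^i=2\sigma^i|u|^{-i},\qquad x\in\partial L,\quad u\in T_x\setminus\{0\},
\end{equation}
to be read as $\log a+\log b=2\log(\sigma/|u|)$ when $i=0$.

\subsection{Turning and translating a chord}
The first lemma says that, to first order, turning a chord about $x$ and translating it have proportional effects on each of its ends. It is a form of the relation between the $x$- and $u$-derivatives of ray transforms that underlies John's equation \cite{J}.

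\begin{lemma}\label{grad}
The functions $a$ and $b$ are of class $C^1$, and
$$
\nabla_u a=a\,\nabla_x a,\qquad \nabla_u b=-b\,\nabla_x b.
$$
\end{lemma}

\begin{proof}
Near the point $x+au$, write $\partial K$ as the zero set of a $C^1$ function $\Phi$ with $\nu=\nabla\Phi(x+au)\ne0$. The tangent hyperplane at this point supports $K$, so it misses the interior point $x$, and $\nu\cdot u\neq0$. By the implicit function theorem applied to $\Phi(x+au)=0$, the function $a$ is of class $C^1$, and
$$
\nabla_xa=-\frac{\nu}{\nu\cdot u},\qquad \nabla_ua=-\frac{a\,\nu}{\nu\cdot u}.
$$
The statement for $b$ follows from $b(x,u)=a(x,-u)$.
\end{proof}

The second lemma tells us in which directions a tangent chord can be translated so that it stays tangent to $L$. It is the classical fact that a shadow boundary is conjugate, in the sense of Dupin, to the direction of light.

\begin{lemma}\label{shadow}
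Let $p\in E$, let $u\in D_p$, and let $w$ be a tangent vector to $D_p$ at $u$. Then there is a $C^1$ curve $\gamma:(-\varepsilon,\varepsilon)\to E$ such that $\gamma(0)=p$, $\gamma'(0)=w$, and $u\in T_{\gamma(t)}$ for all $t$.
\end{lemma}

\begin{proof}
The assumption on $w$ means that $w\in T_p$ and $S_pw\cdot u=0$. The $C^1$ function $x\mapsto n(x)\cdot u$ on $E$ vanishes at $p$. Its differential at $p$ is $v\mapsto S_pv\cdot u$, which equals $1$ at $v=u$ and $0$ at $v=w$. Hence, near $p$, the zero set of this function is a $C^1$ submanifold of $E$, and $w$ is tangent to it at $p$. Take $\gamma$ in this submanifold.
\end{proof}

\subsection{Consequences of the equichordal property}
The next lemma is the main step of the proof.

\begin{lemma}\label{bisect}
If $p\in E$ and $u\in T_p\setminus\{0\}$, then $a(p,u)=b(p,u)=\sigma/|u|$.
\end{lemma}

\begin{proof}
Let $\psi$ be an antiderivative of $t^{i-2}$ on $(0,\infty)$; for $i=d+1$ one can take $\psi(t)=t^d/d$. Put
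$$
G(u)=\psi(a(p,u))-\psi(b(p,u)).
$$
By Lemma \ref{grad},
\begin{equation}\label{key}
\nabla G=a^{i-2}\,\nabla_ua-b^{i-2}\,\nabla_ub=a^{i-1}\,\nabla_xa+b^{i-1}\,\nabla_xb .
\end{equation}
Let $u$, $w$ and $\gamma$ be as in Lemma \ref{shadow}. Then (\ref{equi}) holds at $(\gamma(t),u)$, and its right-hand side does not depend on $t$. Differentiating at $t=0$, we obtain, for $i=0$ as well as for $i\ne0$,
$$
\big(a^{i-1}\,\nabla_xa+b^{i-1}\,\nabla_xb\big)\cdot w=0\qquad\textrm{at }(p,u).
$$
By (\ref{key}), the derivative of $G$ along every tangent vector to $D_p$ is zero. Since $D_p$ is connected, $G$ is constant on $D_p$. But $D_p=-D_p$ and $G(-u)=-G(u)$, so the constant is $0$.

As $\psi$ is strictly increasing, $a(p,u)=b(p,u)$ for $u\in D_p$, and (\ref{equi}) gives $a|u|=b|u|=\sigma$. These lengths depend only on the direction of $u$, and $D_p$ contains a vector of every direction in $T_p$.
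\end{proof}

\begin{lemma}\label{umb}
For every $p\in E$ there is $\kappa(p)>0$ such that $S_p=\kappa(p)\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $u$, $w$ and $\gamma$ be as in Lemma \ref{shadow}. Since $\gamma$ lies in $E$, Lemma \ref{bisect} gives $a(\gamma(t),u)=\sigma/|u|$ for all $t$. Hence $\nabla_xa\cdot w=0$ at $(p,u)$, and so $\nabla_ua\cdot w=0$ by Lemma \ref{grad}. Therefore the function $u\mapsto a(p,u)=\sigma/|u|$ is constant on $D_p$. Thus $D_p$ is a sphere centered at the origin, and all eigenvalues of $S_p$ are equal.
\end{proof}

\subsection{Umbilical points}
The last lemma is the local part of the classical theorem on surfaces consisting of umbilical points. The usual proof \cite[Section 3-2]{dC} involves third derivatives, so we give one that is valid in the class $C^2$.

\begin{lemma}\label{const}
The function $\kappa$ is locally constant on $E$.
\end{lemma}

\begin{proof}
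In suitable orthonormal coordinates, a neighborhood of a given point of $E$ is a graph $X(y)=(y,f(y))$ over an open coordinate cube in ${\mathbb R}^{d-1}$. Let $N=n\circ X$. By Lemma \ref{umb} we have $\partial_jN=\kappa\,\partial_jX$, and the first $d-1$ coordinates of this identity are
$$
\partial_jN_k=\kappa\,\delta_{jk},\qquad 1\le j,k\le d-1.
$$
Hence $N_k$ is a function of $y_k$ alone. Since $d-1\ge 2$, we see that $\kappa=\partial_1N_1$ depends only on $y_1$, while $\kappa=\partial_2N_2$ depends only on $y_2$. So $\kappa$ is constant on the cube.
\end{proof}

\section{Proof of Theorem \ref{main}}

The set $E$ is not empty. Indeed, if $p$ is a point of $L$ farthest from the origin, then $L$ touches the sphere of radius $|p|$ from the inside at $p$, so all eigenvalues of $S_p$ are at least $1/|p|$.

Let $E_0$ be a connected component of $E$; it is open in $\partial L$. By Lemmas \ref{umb} and \ref{const}, there is a constant $r>0$ such that $S_p=r^{-1}\,\mathrm{Id}$ for all $p\in E_0$. By continuity the same holds on the closure of $E_0$. This closure is therefore a connected subset of $E$, so it equals $E_0$. Since $\partial L$ is connected, $E_0=\partial L$.

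The map $p\mapsto p-r\,n(p)$ now has zero differential on $\partial L$, so it is equal to a constant $c$. Hence $L$ is the ball of radius $r$ centered at $c$.

Finally, each $\zeta\in\partial K$ lies outside $L$, and so it lies on a line tangent to $L$ at some point $p$. By Lemma \ref{bisect} we have $|\zeta-p|=\sigma$, whence $|\zeta-c|^2=r^2+\sigma^2$. Thus $K$ is the ball of radius $\sqrt{r^2+\sigma^2}$ centered at $c$. \qed

\end{document}
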